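# The critical exponent in the pointwise ergodic theorem for logarithmically perturbed polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the critical Lebesgue exponent for almost everywhere convergence of ergodic averages along $\lfloor P(n)+r(n)\rfloor$, where $P$ is a rational polynomial and $r$ is a Hardy field function of size $(\log n)^{c+o(1)}$, $c>1$. It equals $\max(1,m/c)$, where $m-1$ is the largest multiplicity of a root of $P'$. In particular, $\lfloor n^2+\log^2n\rfloor$ is good in $L^p$ exactly when $p>1$, which answers a 2005 question of Boshernitzan, Kolesnik, Quas and Wierdl. We also determine all $d\ge2$ and $c>0$ for which $\lfloor n^d+\log^cn\rfloor$ is good in $L^2$.

## 1. Introduction

A *system* is an invertible measure-preserving transformation $T$ of a probability space. Write $f^*$ for the conditional expectation of $f$ on the invariant sets, and
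$$A_Nf(x)=\frac1N\sum_{n\le N}f(T^{\lfloor a(n)\rfloor}x).$$
The function $a$ is *$L^p$-good* if these averages converge almost everywhere for every system and every $f\in L^p$. It is *$L^p$-bad* if every non-atomic ergodic system has an $f\in L^p$ for which they diverge almost everywhere.

Polynomials are $L^p$-good for $p>1$ by Bourgain [Bo]. The papers [BW, BKQW] set out to classify all Hardy field functions of polynomial growth. Their pointwise results leave a gap at functions that differ from a polynomial by a power of the logarithm. Accordingly, we assume throughout that
$$a=P+r,\qquad P(x)=\sum_{j=1}^d\gamma_jx^j\in\mathbb R[x],\quad \gamma_d\ne0,\quad d\ge2,$$
where $r$ belongs to a Hardy field and
$$c=\lim_{x\to\infty}\frac{\log|r(x)|}{\log\log x}\in(0,\infty).$$

### Previous results

Boshernitzan, Kolesnik, Quas and Wierdl [BKQW, Theorems 3.5–3.7] proved the following.

- The function $a$ is $L^2$-good if $c>2^{d+1}-1$. This includes $c=\infty$.
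- The function $x^d+\log^cx$ is not $L^2$-good if $c\le1$, or if $d\ge3$ and $c<2d/(d+2)$.

Their Question 10.1 asks whether $x^2+\log^2x$ is $L^2$-good. Bergelson, Mondal and Son [BMS] record this as open and ask for which $c$ the function $x^d+\log^cx$ is $L^2$-good. They prove that logarithmic averages converge for $c>1$ and $f\in L^2$, and ask about $c\le1$.

An example in the introduction of [BMS] lists $d=2$, $c<2$ as bad, citing [BKQW, Theorem 3.6]. That theorem, as quoted there, covers only $c\le1$. We show that the range $1<c<2$ is good.

### New results

Call $P$ *rational* if it is a real multiple of an integer polynomial. In that case let $m-1$ be the largest multiplicity of a complex root of $P'$. Otherwise put $m=d$. Thus $2\le m\le d$.

**Theorem 1.** Let $c>1$.

(a) If $p>\max(1,m/c)$, then $A_Nf\to f^*$ almost everywhere for every system and every $f\in L^p$.

(b) If $P$ is rational and $1\le p<m/c$, then $a$ is $L^p$-bad.

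So the exponent $2^{d+1}-1$ of [BKQW] can be replaced by $d/2$ for $L^2$ functions, and by $1$ for bounded functions. Neither value can be lowered.

**Theorem 2.** Let $a(x)=x^d+\log^cx$ with $d\ge2$ and $c>0$.

(a) The function $a$ is $L^2$-good if and only if $c>d/2$, or $c=d/2$ and $d\ge4$.

(b) If $c>1$, then $a$ is $L^1$-bad. If moreover $d/c\ge(d+1)/2$, then $a$ is $L^{d/c}$-bad.

For example:

| Sequence | $L^p$-good exactly when |
|---|---|
| $\lfloor n^2+\log^2n\rfloor$ | $p>1$ |
| $\lfloor n^3+\log^{3/2}n\rfloor$ | $p>2$ |
| $\lfloor n^4+\log^2n\rfloor$ | $p\ge2$ |

Sequences with a critical exponent greater than $1$ were previously obtained by special constructions [Be, Re].

Our preliminary estimates also give the following simpler result.

**Theorem 3.** Let $c>0$, $p>1$ and $f\in L^p$.

(a) $\frac1{\log N}\sum_{n\le N}\frac1nf(T^{\lfloor a(n)\rfloor}x)\to f^*(x)$ almost everywhere.

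(b) If some $\gamma_j/\gamma_d$ is irrational and not a Liouville number, then $A_Nf\to f^*$ almost everywhere.

Part (a) answers the question of [BMS] on logarithmic averages. Since $\pi$ is not a Liouville number [Ma], part (b) covers $\lfloor\pi n^2+n+\log n\rfloor$, which is listed as open in [DMW].

We do not settle the borderline cases $p=m/c$ and $c=1$ in general.

### Method

There are about $K$ dyadic scales $N$ with $\log N\asymp K$. Bounding the supremum over them by a square function costs $K^{1/2}$. We instead prove $L^s\to L^t$ estimates with $t$ very large, so that the supremum costs only $K^{1/t}$. The obstruction to such estimates comes from the $\ell$-adic critical points of $P$. Decomposing according to the $\ell$-adic size of $P'$, at all primes simultaneously, gives the exact exponent.

We use the Ionescu–Wainger theorem, the lifting to profinite groups from [KMT, T2], tensorization in the spirit of [Bon, KMT], and the bootstrap of [NSW].

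## 2. Reduction to a maximal inequality

We write $e(x)=e^{2\pi ix}$. The letter $\ell$ denotes a prime, and $\omega(q)$ counts the distinct prime factors of $q$. The parameter $K$ is a large power of two, $k\sim K$ means $K\le k<2K$, and $N=2^k$. The constants $C,\delta>0$ may change between occurrences. The Hardy–Littlewood maximal operator is $\mathcal M$.

We write $Y\lessapprox Z$ if $Y\le C_\varepsilon K^\varepsilon Z$ for every $\varepsilon>0$. If $q\le K^{O(1)}$, then $C^{\omega(q)}\lessapprox1$, and only $\lessapprox1$ integers up to $K^{O(1)}$ have all their prime factors dividing $q$. We call these the *divisor bounds*.

The operator $f\mapsto\int f(\cdot+u)\,d\mu(u)$ has kernel $\mu$ and multiplier $\hat\mu(\xi)=\int e(\xi u)\,d\mu(u)$. We use one symbol for an operator and its multiplier.

L'Hôpital's rule in a Hardy field gives $xr'(x)\log x/r(x)\to c$ and $xr^{(j+1)}(x)/r^{(j)}(x)\to-j$ for $j\ge1$. Hence, for $u$ in a compact subset of $(0,\infty)$,
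$$L_k:=N|r'(N)|=k^{c-1+o(1)},\qquad \Big|\frac{d^j}{du^j}r(Nu)\Big|\asymp_jL_k\quad(j\ge1).\tag{2.1}$$

Fix $0\le\psi\in C_c^\infty(0,\infty)$. Fix also a continuous $\phi$ with $0\le\phi(u)\lesssim(1+|u|)^{-2}$ and $\operatorname{supp}\hat\phi\subset[-\Omega,\Omega]$. Define multipliers on $\mathbb R$ by
$$M_k(\xi)=\frac1N\sum_n\psi(n/N)e(\xi a(n)),\qquad \widetilde M_k(\xi)=\int\psi(u)e(\xi a(Nu))\,du,$$
and put $D_k=\hat\phi\,(M_k-\widetilde M_k)$. A change of variables shows that $|\widetilde M_kf|\lesssim\mathcal Mf$.

**Proposition 4.** If $c>1$ and $\max(1,m/c)<p<\infty$, then
$$\Big\|\sup_{k\sim K}|D_kf|\Big\|_{L^p(\mathbb R)}\lesssim K^{-\delta}\|f\|_{L^p(\mathbb R)}.\tag{2.2}$$

*Deduction of Theorem 1(a).* Choose a Schwartz function $\zeta$ with $\hat\zeta=1$ on $[-\Omega,\Omega]$. Given $f\in\ell^p(\mathbb Z)$, apply (2.2) to $g=\sum_jf(j)\zeta(\cdot-j)$. We have $\|g\|_p\lesssim\|f\|_{\ell^p}$ and $\sup_k|D_kg|\le|\zeta|*\sup_k|D_kg|$. So the bound also holds for the restriction of $\sup_{k\sim K}|D_kg|$ to $\mathbb Z$.

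Now let $0\le f\in L^p$ in a system, and put $F_x(u)=\sum_j\phi(j-u)f(T^jx)$. Calderón's transference principle [Ca] and summation over $K$ give, almost everywhere,
$$\frac1N\sum_n\psi(n/N)F_x(a(n))-\int\psi(u)F_x(a(Nu))\,du\longrightarrow0\qquad(k\to\infty).$$
Birkhoff's theorem, applied to $x\mapsto\int_0^1F_x$, shows that $y^{-1}\int_0^yF_x\to f^*(x)\int\phi$ as $y\to\pm\infty$. By integration by parts, the integral above tends to $f^*(x)\int\phi\int\psi$.

The Beurling–Selberg functions [Vaa] satisfy $\phi_-\le1_{(-1,0]}\le\phi_+$ with $\int(\phi_+-\phi_-)$ arbitrarily small. Both $\phi_+$ and $\phi_+-\phi_-$ are admissible choices of $\phi$. Therefore
$$2^{-k}\sum_n\psi(2^{-k}n)f(T^{\lfloor a(n)\rfloor}x)\to f^*(x)\int\psi\quad\text{a.e.}$$
By positivity and countably many approximations, this holds for $\psi=1_{(1,w]}$, uniformly in $w\in[1,2]$. Summing over dyadic blocks gives $A_Nf\to f^*$. ∎

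## 3. Exponential sums and Theorem 3

We use two classical estimates.

- *Weyl's inequality in inverse form* [T1, §1.1]. If $|\sum_{n\in I}e(\sum_{j\le d}\theta_jn^j)|\ge\tau N$ for an interval $I\subset[1,N]$, then some positive integer $q\lesssim\tau^{-O_d(1)}$ satisfies $\|q\theta_j\|_{\mathbb R/\mathbb Z}\lesssim\tau^{-O_d(1)}N^{-j}$ for $1\le j\le d$.
- *Hua's bound* [Vau, Theorem 7.1]. If $\gcd(q,b_1,\dots,b_d)=1$, then $G(\mathbf b,q)=q^{-1}\sum_{n\bmod q}e(\sum_jb_jn^j/q)$ is $O_d(q^{-1/(d+1)})$.

**Lemma 5.** Fix $A>0$. Suppose that $k\sim K$, $|\xi|\le\Omega$, $K^{-A}\le\tau\le1$ and $|M_k(\xi)-\widetilde M_k(\xi)|\ge\tau$. Put $R=((2+L_k)/\tau)^{C_d}$, with $C_d$ sufficiently large. Then there are integers $q,b_1,\dots,b_d$ with greatest common divisor $1$ such that
$$1\le q\lesssim R,\qquad b_d\ne0,\qquad|\xi\gamma_j-b_j/q|\lesssim RN^{-j}.\tag{3.1}$$
Consequently
$$|b_j|\lesssim R,\qquad|\gamma_j/\gamma_d-b_j/b_d|\lesssim R^2N^{-j}.\tag{3.2}$$
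Moreover, if $c>1$ and $1<p<\infty$, then for all $k\sim K$,
$$\|D_k\|_{p\to p}\lesssim K^{-\delta}.\tag{3.3}$$

*Proof.* If $|\xi|\le N^{1/2-d}$, comparing the sum with the integral gives $M_k-\widetilde M_k=O(N^{-1/2})$. Hence $|\xi|>N^{1/2-d}$. Integration by parts then gives $\widetilde M_k(\xi)=O(N^{-1/2})$, so $|M_k(\xi)|\ge\tau/2$.

The weight $\psi(x/N)e(\xi r(x))$ has variation $O(1+L_k)$. Partial summation and Weyl's inequality give (3.1), where $b_d\ne0$ because $|\xi|>N^{1/2-d}$. Eliminating $\xi$ gives (3.2).

Put $\theta_j=\xi\gamma_j-b_j/q$. Splitting into residue classes modulo $q$ yields
$$M_k(\xi)=G(\mathbf b,q)\int\psi(u)\,e\Big(\sum_j\theta_jN^ju^j+\xi r(Nu)\Big)du+O(N^{-1/2}).\tag{3.4}$$
Since $|\xi|\gtrsim1/q$, the $(d+1)$-st derivative of the phase has size $\gtrsim L_k/q$. Van der Corput's lemma and Hua's bound give $|M_k(\xi)|\lesssim L_k^{-1/(d+1)}$. Taking $\tau=K^{-c}$ proves (3.3) for $p=2$. The other exponents follow by interpolation with the trivial bounds on $L^1$ and $L^\infty$. ∎

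*Proof of Theorem 3(b).* For any fixed $A$, take $\tau=K^{-A}$. Then $R\le K^{O(1)}$ and $N\ge2^K$, so the hypothesis excludes (3.2) for large $K$. Thus $D_k=O(K^{-A})$ for every $A$. Interpolation gives $\|D_k\|_{p\to p}\lesssim K^{-2}$, hence (2.2), and §2 applies. ∎

*Proof of Theorem 3(a).* Take $\psi(u)=\psi_0(u)/u$, where $\sum_{k\in\mathbb Z}\psi_0(2^{-k}u)=1$. We claim that, uniformly for $|\xi|\le\Omega$,
$$\Big|\sum_{k\le J}(M_k-\widetilde M_k)(\xi)\Big|\lesssim J^{1-\delta}.\tag{3.5}$$
For $c>1$ this follows from the proof of (3.3).

Let $c\le1$, and fix $\xi$ and a small $\eta>0$. Let $k^*\in[J^{1-\eta},J]$ be the largest index whose summand has size at least $J^{-\eta}$. If there is none, we are done. Otherwise (3.1) holds at $k^*$ with $R\le J^{O(\eta)}$.

For $J^{1-\eta}\le k\le k^*-2\log_2J$, formula (3.4) holds with the same $\mathbf b$ and $q$, so the summand is
$$G(\mathbf b,q)\int\psi(u)e(\xi r(2^ku))\,du+O(1/J).$$
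These integrals sum to $\int_Ie(\xi r(\exp s))\,ds+O(1)$ for an interval $I\subset[J^{1-\eta}/2,J]$. The phase has a monotone derivative of size at least $J^{c-1-O(\eta)}$. The integral is therefore $O(J^{1-c+O(\eta)})$, which proves (3.5).

Interpolate (3.5) and argue as in §2 with the means $J^{-1}\sum_{k\le J}$. We obtain convergence along $J=\lfloor\rho^i\rfloor$ for each $\rho>1$, and then along all $J$ by positivity. The weight $\sum_{k\le J}2^{-k}\psi(2^{-k}n)$ is at most $1/n$, equals $1/n$ for $C\le n\le2^J/C$, and vanishes for $n>C2^J$. The result follows. ∎

## 4. Reduction to an arithmetic operator

From now on $c>1$. Fix $1<p<\infty$. Call a multiplier *negligible* if it is $O(K^{-A})$ and has norm $\lessapprox1$ on every $L^t$, $1<t<\infty$. By interpolation, we can fix $A$ so large that negligible multipliers have norm $O(K^{-2})$ on $L^p$. They can be ignored in (2.2).

### Passing to an integer polynomial

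If $P$ is rational, write $P=\lambda P_0$ with $P_0\in\mathbb Z[x]$ primitive, and let $\mathcal K=\{k\sim K\}$.

Otherwise let $k^*\sim K$ be the largest index with $\sup_{|\xi|\le\Omega}|M_k-\widetilde M_k|\ge K^{-A}$. If there is none, (2.2) holds. Take the integers $b_j$ given by Lemma 5 at $k^*$, and write
$$\frac{\gamma_d}{b_d}\sum_jb_jx^j=\lambda P_0(x),\qquad P_0\in\mathbb Z[x]\text{ primitive}.$$
Let $\mathcal K=\{k\sim K:k\le k^*-C\log K\}$ with $C$ large. By (3.2), replacing $P$ by $\lambda P_0$ changes $D_k$ negligibly for $k\in\mathcal K$, and we make this replacement. The $D_k$ with $k>k^*$ are negligible. The other $O(\log K)$ indices are handled by (3.3).

In both cases $P_0(0)=0$, the coefficients of $P_0$ have size at most $K^{O(1)}$, and $K^{-O(1)}\le|\lambda|\le|\gamma_d|$. Dilate $\mathbb R$ by $\lambda$, which preserves $L^p$ operator norms. Now $a=P_0+r/\lambda$, and $\hat\phi$ is still supported in a fixed bounded interval. Put
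$$\sigma_k(\xi)=\int\psi(u)e(\xi r(Nu)/\lambda)\,du,\qquad L=L_k/|\lambda|.$$
By (2.1),
$$K^{c-1-o(1)}\le L\le K^{O(1)},\qquad|\sigma_k(\xi)|\lesssim_J(1+L|\xi|)^{-J}\quad\text{for every }J.\tag{4.1}$$
The kernel of $\sigma_k$ is $O(1/L)$ and is supported on an interval of length $O(L)$ inside $[-K^{O(1)},K^{O(1)}]$.

### Major arcs

Let $Q=K^B$ with $B$ a sufficiently large constant. Let $\Sigma\subset\mathbb Q$ consist of the fractions with denominator at most $Q$. Fix a smooth even $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$. Define
$$\Pi[X](\xi)=\sum_{\alpha\in\Sigma}\chi(X(\xi-\alpha)),\qquad X_k=QN^d,\qquad\Delta_k=\Pi[N^d/Q]-\Pi[X_k].$$

We use the Ionescu–Wainger theorem [IW] in the form proved in [KMPWW]; see also [KMSZ, Theorem 1.9].

> If $t$ is an even integer and $\mathfrak m$ is supported in $|\xi|\le(4tQ^t)^{-1}$, then $\sum_{\alpha\in\Sigma}\mathfrak m(\xi-\alpha)$ has norm $O_{t,\varepsilon}(Q^\varepsilon\|\mathfrak m\|_{L^t(\mathbb R)\to L^t(\mathbb R)})$ on $\ell^s(\mathbb Z)$ for $t'\le s\le t$.

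A $1$-periodic multiplier has the same norm on $L^s(\mathbb R)$ as on $\ell^s(\mathbb Z)$. Also $\sum_{k\sim K}\pm(\chi(N^d\xi/Q)-\chi(X_k\xi))$ has Mikhlin norm $O(\log K)$. With Khintchine's inequality we get, for $1<s<\infty$ and $X\ge2^K$,
$$\|\Pi[X]f\|_s+\Big\|\Big(\sum_{k\sim K}|\Delta_kf|^2\Big)^{1/2}\Big\|_s\lessapprox\|f\|_s.\tag{4.2}$$

For $\alpha=b/q$ let $G(\alpha)=q^{-1}\sum_{n\bmod q}e(\alpha P_0(n))$, and define
$$S_k(\xi)=\sigma_k(\xi)\sum_{\alpha\in\Sigma\setminus\mathbb Z}G(\alpha)\chi(X_k(\xi-\alpha)).$$
The next proposition is the main estimate. It is proved in §5.

**Proposition 6.** We have $\|S_k\|_{t\to t}\lessapprox1$ for $1<t<\infty$. If $p>\max(1,m/c)$, then
$$\Big\|\sup_{k\in\mathcal K}|S_kf|\Big\|_p\lesssim K^{-\delta}\|f\|_p.$$

*Deduction of Proposition 4.* Let $k\in\mathcal K$. By (3.1) with $j=d$, we have $D_k(1-\Pi[N^d/Q])=O(K^{-A})$ if $B$ is large.

Suppose that $\xi\in\operatorname{supp}\hat\phi$ and $|\xi-\alpha|\le2/X_k$ with $\alpha\in\Sigma$. For large $B$ we have $(\xi-\alpha)P_0(x)=O(K^{-A})$ when $x\asymp N$. Splitting into residue classes gives
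$$M_k(\xi)=G(\alpha)\sigma_k(\xi)+O(K^{-A}),\qquad\widetilde M_k(\xi)=1_{\alpha=0}\,\sigma_k(\xi)+O(K^{-A}).$$
If $\alpha$ is a nonzero integer, then $\sigma_k(\xi)=O(K^{-A})$ by (4.1). Together with (4.2) and the first assertion of Proposition 6, this shows that
$$D_k=D_k\Delta_k+\hat\phi S_k+\text{negligible}.\tag{4.3}$$

Let $\mathcal D<\infty$ be the norm of $f\mapsto\sup_{k\in\mathcal K}|D_kf|$ on $L^p$. Each $D_k$ is a difference of two positive operators, and the second family has a bounded maximal function. So $(g_k)\mapsto(D_kg_k)$ has norm $O(1+\mathcal D)$ on $L^p(\ell^\infty)$. By (3.3) it has norm $O(K^{-\delta})$ on $L^p(\ell^p)$.

Its norm from $L^p(\ell^2)$ to $L^p(\ell^\infty)$ is therefore $O(K^{-\delta}(1+\mathcal D))$, by interpolation if $p<2$ and by inclusion if $p\ge2$. Take $g_k=\Delta_kf$. Then (4.2), (4.3) and Proposition 6 give $\mathcal D\lesssim K^{-\delta}(1+\mathcal D)$. Hence $\mathcal D\lesssim K^{-\delta}$ for large $K$. ∎

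## 5. Proof of Proposition 6

### 5.1. Local densities

Put $\beta=1/(m-1)$. For $j\ge0$, let $\nu_{\ell,j}$ be the image under $P_0$ of Haar measure restricted to
$$Z_j=\{z\in\mathbb Z_\ell:|P_0'(z)|_\ell=\ell^{-j}\}.$$

**Lemma 7.** The following hold with constants independent of $\ell$, $j$ and $K$.

(a) The measure $\nu_{\ell,j}$ has a density that is at most $d\ell^j$ and is constant on cosets of $\ell^{2j+1}\mathbb Z_\ell$.

(b) It is supported on at most $d$ balls, each of measure $O(\ell^{-j(1+\beta)})$. In particular its mass is $O(\ell^{-j\beta})$.

(c) The Fourier coefficients of $\nu_{\ell,0}$ at nonzero frequencies are $O(\ell^{-1/2})$.

*Proof.* (a) If $z\in Z_j$, then $z+\ell^{j+1}\mathbb Z_\ell\subset Z_j$. By Hensel's lemma, $P_0$ maps this ball bijectively onto $P_0(z)+\ell^{2j+1}\mathbb Z_\ell$, scaling distances by $\ell^{-j}$. Each point has at most $d$ preimages.

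(b) Let $\theta_i\in\overline{\mathbb Q}_\ell$ be the roots of $P_0'$, with multiplicity. For $z\in Z_j$, let $\theta$ be a nearest root and put $\rho=|z-\theta|_\ell$. Since $P_0$ is primitive and $P_0(0)=0$, some coefficient of $P_0'$ has $\ell$-adic absolute value at least $1/d$. Gauss's lemma gives
$$\ell^{-j}\ge d^{-1}\prod_i\min(1,|z-\theta_i|_\ell).$$
It follows that $\min(1,\rho)^{m-1}\le C\ell^{-j}$. This is immediate if $m=d$. If $m<d$, then $P_0$ is fixed, and each $\theta_i\ne\theta$ satisfies $|z-\theta_i|_\ell\ge|\theta-\theta_i|_\ell\gtrsim1$ uniformly in $\ell$.

Assertion (b) is trivial if $\ell^j\le C$, so we may assume $\rho\lesssim\ell^{-j\beta}$. The polynomial
$$P_0'(z+(\theta-z)X)=P_0'(z)\prod_i\Big(1+\frac{\theta-z}{z-\theta_i}X\Big)$$
has coefficients of absolute value at most $\ell^{-j}$. Formal integration over $[0,1]$ gives
$$|P_0(z)-P_0(\theta)|_\ell\le d\rho\,\ell^{-j}\lesssim\ell^{-j(1+\beta)}.$$
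There are fewer than $d$ choices of $\theta$.

(c) By (a), only frequencies with denominator $\ell$ matter. We may assume $\ell>d$. Then $P_0$ is nonconstant modulo $\ell$ and has fewer than $d$ critical points there. Apply Weil's bound $|\sum_{n\bmod\ell}e(bP_0(n)/\ell)|\le(d-1)\sqrt\ell$ for $\ell\nmid b$. ∎

### 5.2. A decomposition on the product group

Let $\mathbb G=\prod_{\ell\le Q}\mathbb Z_\ell$, with Haar probability measure. Its characters are $y\mapsto e(\alpha y)$, where $\alpha\in\mathbb Q/\mathbb Z$ has no prime greater than $Q$ in its denominator. Let $\mathbb E_n$ denote averaging over cosets of $n\mathbb G$.

Identify measures with their densities, and put $\kappa_{\ell,j}=\nu_{\ell,j}-\int\nu_{\ell,j}$. For $v=\prod_{\ell\le Q}\ell^{j_\ell}$ define
$$\kappa_v(y)=\prod_{\ell\mid v}\kappa_{\ell,j_\ell}(y_\ell)\prod_{\ell\nmid v}\big(1+\kappa_{\ell,0}(y_\ell)\big).$$
The series $\sum_v\kappa_v$ converges absolutely in $L^1(\mathbb G)$ to the distribution of $P_0$. Thus $G=\sum_v\hat\kappa_v$.

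Choose $\varpi\in C_c^\infty(1/2,2)$ with $\sum_{i\in\mathbb Z}\varpi(2^{-i}u)=1$ for $u>0$. For $V=1,2,4,\dots$ put $\kappa^V=\sum_v\varpi(v/V)\kappa_v$.

**Lemma 8.** Let $t\ge2$ be an even integer.

(a) Convolution with $\kappa^V$ has norm $O_{t,\varepsilon}(V^{-\beta+\varepsilon})$ on $L^t(\mathbb G)$.

(b) Let $F_q$, $q\le K^{O(1)}$, be trigonometric polynomials on $\mathbb G$. Suppose the denominator of each frequency of $F_q$ has the same prime factors as $q$. Then $\|\sum_qF_q\|_t^2\lessapprox\sum_q\|F_q\|_t^2$.

*Proof.* For complex $w$ we have $|1+w|^t-1-t\operatorname{Re}w\asymp_t|w|^2+|w|^t$. So for a constant $b$ and a function $h$ of mean zero,
$$\|b+h\|_t^t-|b|^t\asymp_t|b|^{t-2}\|h\|_2^2+\|h\|_t^t.\tag{5.1}$$

(a) Let $\operatorname{Re}z=\beta-\varepsilon$. Then
$$\sum_vv^z\kappa_v=\prod_\ell(1+\rho_\ell),\qquad\rho_\ell=\sum_{j\ge0}\ell^{jz}\kappa_{\ell,j}.$$
The function $\rho_\ell$ has mean zero. By Lemma 7 and interpolation, convolution with it has norm $O(\ell^{-1/t}+\ell^{-\varepsilon})$ on both $L^2$ and $L^t$.

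Convolution with $1+\rho_\ell$ sends $b+h$ to $b+\rho_\ell*h$. By (5.1) it is a contraction on $L^t(\mathbb Z_\ell)$ once $\ell$ exceeds a constant. The remaining boundedly many factors have bounded norm. So convolution with the product is bounded on $L^t(\mathbb G)$, uniformly in $Q$ and $\operatorname{Im}z$.

Mellin inversion gives $\varpi(u)=\int g(\tau)u^{\beta-\varepsilon+i\tau}\,d\tau$ with $g\in L^1(\mathbb R)$. Substituting $u=v/V$ proves (a).

(b) By (5.1), $\|b+h\|_t^2\le|b|^2+C\|h\|_t^2$. Apply this in one coordinate at a time, using Minkowski's inequality in $L^{t/2}$ of the other coordinates. This gives
$$\Big\|\sum_qF_q\Big\|_t^2\le\sum_sC^{\omega(s)}\Big\|\sum_{\operatorname{rad}(q)=s}F_q\Big\|_t^2,$$
where $\operatorname{rad}(q)=\prod_{\ell\mid q}\ell$. The divisor bounds finish the proof. ∎

### 5.3. Estimates on the real line

Let $f=\sum_{\alpha\in\Sigma}f_\alpha$ be a finite sum of Schwartz functions, where $f_\alpha$ has spectrum within $2^{-K}$ of $\alpha$. For fixed even $t$ and large $K$,
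$$\|f\|_{L^t(\mathbb R)}=\Big\|\sum_\alpha f_\alpha(x)e(\alpha y)\Big\|_{L^t(\mathbb R\times\mathbb G)}.\tag{5.2}$$
To see this, expand the $t$-th powers. A term survives integration in $x$ only if $|\alpha_1-\alpha_2+\dots-\alpha_t|\le t2^{-K}<Q^{-t}$. This forces the alternating sum to vanish.

Define $S_{k,V}$ by replacing $G$ with $\widehat{\kappa^V}$ in $S_k$, so that $S_k=\sum_VS_{k,V}$. Omitting the integer frequencies amounts to subtracting the mean of $\kappa^V$, which at most doubles its convolution norm. So (4.2), (5.2) and Lemma 8(a) give
$$\|S_{k,V}\|_{t\to t}\lessapprox V^{-\beta+\varepsilon}\tag{5.3}$$
for even $t$. By duality and interpolation this holds for all $1<t<\infty$. Summing over $V$ proves the first assertion of Proposition 6.

Write $\|W\|^*_{s\to t}=X_k^{1/s-1/t}\|W\|_{s\to t}$ for the operator norm normalized at scale $X_k$.

**Lemma 9.** Let $V\le K^{O(1)}$. Suppose that $t$ and the conjugate exponent $s'$ are even integers, both at least $4$. Then
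$$\|S_{k,V}\|^*_{s\to t}\lessapprox V^{-\beta}+V/L.\tag{5.4}$$
If $V^3\le L$, then also
$$\|S_{k,V}\|^*_{s\to t}\lessapprox(V^3/L)^{1/s'}.\tag{5.5}$$

*Proof. Reduction to one denominator.* Let $S_{k,V,q}$ be the part of $S_{k,V}$ coming from fractions with denominator exactly $q$. Let $\Pi_q$ be the sum of $\chi(X_k(\xi-\alpha)/2)$ over these fractions. Then $S_{k,V,q}=S_{k,V,q}\Pi_q$. The Ramanujan sum $c_q(n)$ is bounded by $\sum_{u\mid(q,n)}u$, so the kernel of $\Pi_q$ has total variation $\lessapprox1$.

By (5.2), Lemma 8(b) and Minkowski's inequality, $\|\sum_q\Pi_qg_q\|_{s'}^2\lessapprox\sum_q\|g_q\|_{s'}^2$. By duality, $\sum_q\|\Pi_qf\|_s^2\lessapprox\|f\|_s^2$. Using (5.2) and Lemma 8(b) again, now with exponent $t$, we get
$$\|S_{k,V}\|_{s\to t}\lessapprox\max_{2\le q\le Q}\|S_{k,V,q}\|_{s\to t}.\tag{5.6}$$

*A pointwise kernel bound.* Fix $q$. On fractions with denominator $q$, the transform $\hat\kappa_v$ vanishes unless $\operatorname{rad}(v)\mid q$. This leaves $\lessapprox1$ values $v\asymp V$. For each of them, $\hat\kappa_v$ agrees on these fractions with the transform of $h=\prod_{\ell\mid q}\nu_{\ell,j_\ell}$.

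By Lemma 7, $h\lessapprox V$, and $h$ is supported on $\lessapprox1$ residue classes, each with modulus at least $C^{-\omega(q)}v^{1+\beta}$. Hence, for any $y\in\mathbb G$ and any interval $I$ of length $O(L)$,
$$\frac1L\sum_{n\in I\cap\mathbb Z}h(n+y)\lessapprox V^{-\beta}+V/L.$$
The projection of $h$ onto denominator $q$ is $h_q=\sum_{u\mid q}\mu(q/u)\mathbb E_uh$, with $\mu$ the Möbius function. Each $\mathbb E_uh$ is an average of translates of $h$, so $|h_q|$ obeys the same bound.

By Poisson summation, the periodic factor of $S_{k,V,q}$ has as its kernel a sum, over the relevant $v$, of the measures $\varpi(v/V)\sum_nX_k^{-1}\hat\chi(n/X_k)h_q(n)\delta_n$. Convolving with the kernel of $\sigma_k$, we find that the kernel $\Gamma$ of $S_{k,V,q}$ satisfies
$$|\Gamma(x)|\lessapprox(V^{-\beta}+V/L)\,X_k^{-1}(1+|x|/X_k)^{-J}\quad\text{for every }J.\tag{5.7}$$
Young's inequality and (5.6) give (5.4).

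*An $L^2$ kernel bound.* Let $q_1$ be the product of the primes dividing $q$ but not $v$, and let $\alpha$ have denominator $q$. By Lemma 7(a), $\hat h(\alpha)=0$ unless $q\mid v^3q_1$. By Lemma 7(c), $|\hat h(\alpha)|\lessapprox q_1^{-1/2}$. Thus $|\hat h(\alpha)|^2\lessapprox V^3/q$, and Plancherel's theorem gives
$$\|\Gamma\|_2^2\lessapprox\frac{V^3}{qX_k}\sum_{b\ne0}(1+L|b|/q)^{-2}\lesssim\frac{V^3}{LX_k}.$$
If $V^3\le L$, then $\|\Gamma\|_\infty\lessapprox X_k^{-1}$ by (5.7). For $1/w=1/s'+1/t\le1/2$ we obtain $\|\Gamma\|_w\lessapprox(V^3/L)^{1/w}X_k^{1/w-1}$. Young's inequality and (5.6) give (5.5). ∎

**Lemma 10.** Let $1\le s<p\le t<\infty$. Let $W_k$, $k\in\mathcal K$, be convolution operators with $\|W_k\|^*_{s\to t}\le\Lambda$. Suppose that, for a fixed $C$ and every $J$, their kernels are $O_J(K^CX_k^{-1}(1+|x|/X_k)^{-J})$. Then
$$\Big\|\sup_{k\in\mathcal K}|W_kf|\Big\|_p\lessapprox(\Lambda K^{1/t}+K^{-1})\|f\|_p.$$

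*Proof.* Truncate the kernels to $|x|\le Y_k=K^\varepsilon X_k$. The tails have $L^w$ norm $O(K^{-3}X_k^{1/w-1})$ for all $w\ge1$, so their contribution is acceptable. The truncated operators, still denoted $W_k$, satisfy $\|W_k\|_{s\to t}\lesssim\Lambda'Y_k^{1/t-1/s}$ with $\Lambda'=K^\varepsilon(\Lambda+K^{-3})$.

For each $k$, partition $\mathbb R$ into intervals $I$ of length $Y_k$. Put $b_I=(|3I|^{-1}\int_{3I}|f|^s)^{1/s}$ and $g=(\mathcal M|f|^s)^{1/s}$. Then $b_I\lesssim\inf_Ig$ and $\int_I|W_kf|^t\lesssim|I|(\Lambda'b_I)^t$. Therefore
$$\int_I|W_kf|^p\,1_{\{|W_kf|>\Lambda'K^{1/t}b_I\}}\lesssim K^{-1}(\Lambda'K^{1/t})^p\int_Ig^p.$$
Sum over $I$ and $k$. Outside these exceptional sets, $|W_kf|\lesssim\Lambda'K^{1/t}g$. Since $\|g\|_p\lesssim\|f\|_p$, the lemma follows. ∎

### 5.4. Summing over $V$

Put $U=V^\beta$, so that $V^{1+\beta}=U^m$. Choose $\eta>0$ with
$$3\eta/\beta<(c-1)/4,\qquad m\eta<c-m/p.$$

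*Large range: $U>K^{1/p+\eta}$.* Bound the supremum over $k$ by the $\ell^p$ norm. By (5.3), this range contributes $\lessapprox K^{1/p}\sum_VV^{-\beta+\varepsilon}\lesssim K^{-\eta/2}$.

The other two ranges contain $O(\log K)$ values of $V$. For these, (5.7) supplies the kernel hypothesis of Lemma 10.

*Small range: $U\le K^\eta$.* Here $V^3/L\le K^{-(c-1)/2}$. Fix $s<p$ with $s'\ge4$ even. By (5.5) and Lemma 10, each $V$ contributes $\lessapprox K^{1/t-(c-1)/(2s')}+K^{-1}$. This is $O(K^{-\delta})$ when $t$ is large.

*Middle range: $K^\eta<U\le K^{1/p+\eta}$.* Let $t$ be large and even. Interpolate (5.3) on $L^t$ with (5.4) from $L^{t'}$ to $L^t$. For $t'\le s\le t$ this gives
$$\|S_{k,V}\|^*_{s\to t}\lessapprox U^{-1}(1+U^m/L)^\theta,\qquad\theta=\frac{1/s-1/t}{1-2/t}.$$
At $\theta=1/p$, the right side is at most $U^{-1}+(U^{m-p}/L)^{1/p}$. If $p\ge m$, then $U^{m-p}/L\le1/L$. If $p<m$, then
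$$U^{m-p}/L\le K^{m/p-c+m\eta+o(1)}.$$
In both cases the right side is $O(K^{-\delta_0})$ at $\theta=1/p$, for some $\delta_0>0$ independent of $s$ and $t$.

Now take $s<p$ close to $p$ and $t$ large. Then $\theta$ is close to $1/p$, and $1+U^m/L\le2K^{m(1+\eta)}$. So we can arrange that $\|S_{k,V}\|^*_{s\to t}\lesssim K^{-\delta_0/2}$ and $1/t<\delta_0/4$. Lemma 10 again gives $O(K^{-\delta})$.

This proves Proposition 6, and with it Theorem 1(a). ∎

## 6. Divergence

We use the following standard consequence of Sawyer's theorem [Sa] and Conze's transference principle; see [RW]. If $1\le p<\infty$ and $a$ is not $L^p$-bad, then there is one constant $C$ such that, in every system,
$$\Big\|\sup_NA_N|f|\Big\|_{p,\infty}\le C\|f\|_p.\tag{6.1}$$
We contradict (6.1) using rotations $x\mapsto x+1$.

*Proof of Theorem 1(b).* Write $P=\lambda P_0$. The minimal polynomial of a root of $P_0'$ of multiplicity $m-1$ has a simple root modulo infinitely many primes. By Hensel's lemma, for some $\ell$ the polynomial $P_0'$ has a root $z_0\in\mathbb Z_\ell$ of multiplicity $m-1$.

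Let $u=\ell^j$ be large and put $q=u^m$. By Taylor's formula, $n\equiv z_0\pmod u$ implies $P_0(n)\equiv b\pmod q$, for an integer $b$ independent of $n$.

Take $K\asymp q^{1/c+\varepsilon}$. On the circle $\mathbb R/\lambda q\mathbb Z$, let $f$ be the indicator of the arc $|x|\le K^{c-1+\varepsilon}$. Then $\|f\|_p^p\lesssim q^{-1/c+O(\varepsilon)}$.

By (2.1), the interval $r([2^K,2^{2K}])$ has length $K^{c+o(1)}>|\lambda|q$. So for each $x$ there is a real $Y\in[2^K,2^{2K}]$ with $x+\lambda b+r(Y)=0$ on the circle. If $n\in[Y,2Y]$ and $n\equiv z_0\pmod u$, then $f(x+\lfloor a(n)\rfloor)=1$.

Thus $\sup_NA_Nf\gtrsim q^{-1/m}$ everywhere. For $p<m/c$ and small $\varepsilon$, this contradicts (6.1). ∎

*Proof of Theorem 2(b) for $p=d/c\ge(d+1)/2$.* Let $u$ be large and squarefree, and work on $\mathbb Z/u^d\mathbb Z$. Put $L=u^{d-p}\ge1$. For each $x$ there is a real $Y$ with $\log Y\in[u^p,3u^p]$ and $x+\log^cY\equiv0\pmod{u^d}$. For $n\in[Y,2Y]$, the residue $x+\lfloor\log^cn\rfloor$ then lies in $[0,CL]$.

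For $b\mid u$, let $E_b$ be the set of points congruent modulo $(u/b)^d$ to an element of $[0,CL]$. Its measure is $O(b^du^{-p})$. Given weights $w_b\ge0$, let $f=\max_{b\mid u}w_b1_{E_b}$.

The integers $n$ with $\gcd(n,u)=u/b$ have density $\varphi(b)/u$, where $\varphi$ is Euler's function. Those in $[Y,2Y]$ satisfy $x+\lfloor a(n)\rfloor\in E_b$. Hence
$$\sup_NA_Nf\gtrsim\frac1u\sum_{b\mid u}w_b\varphi(b)\quad\text{everywhere},\qquad\|f\|_p\lesssim\frac1u\Big(\sum_{b\mid u}w_b^pb^d\Big)^{1/p}.$$
By duality, (6.1) would bound
$$\sum_{b\mid u}\big(\varphi(b)b^{-d/p}\big)^{p'}=\prod_{\ell\mid u}\Big(1+\big((\ell-1)\ell^{-d/p}\big)^{p'}\Big)$$
uniformly in $u$. But $p\ge(d+1)/2$ means $(d/p-1)p'\le1$, so the product is unbounded. ∎

*Proof of Theorem 2(b) for $p=1$.* Let $H$ be large and put $w=\lceil10\log H\rceil$. Let $q$ be a product of $w$ distinct primes $\ell\equiv1\pmod d$ from $(H,2H]$. Let $E\subset\mathbb Z/q\mathbb Z$ be the set of $d$-th powers of units. Then $|E|\asymp qd^{-w}$, and each element of $E$ has $d^w$ roots.

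For $0<|h|\le H$, the proportion of $s\in E$ with $s+h\in E$ is at most $(3/4)^w$. Indeed, modulo each prime it is $1/d+O(\ell^{-1/2})$, by the bound for Jacobi sums. So at least half of the elements of $E$ have no other element of $E$ within distance $H$. Call this subset $E'$.

For an integer $h\in[H/2,H]$, the $n$ with $\lfloor\log^cn\rfloor=h$ form an interval. If $N_h$ is its right endpoint, its length is $\asymp H^{1/c-1}N_h$. This is much larger than $q=\exp(O(\log^2H))$. For $f=1_{\{0\}}$ and $s\in E'$, it follows that
$$A_{N_h}f(-s-h)\gtrsim H^{1/c-1}d^w/q.$$
The points $-s-h$ are distinct, and there are $\gtrsim Hqd^{-w}$ of them. So the constant in (6.1) is $\gtrsim H^{1/c}$, a contradiction. ∎

## 7. The $L^2$ endpoint

By Theorem 1, Theorem 2(b) and the known case $c\le1$, only one case of Theorem 2(a) remains. We must show that $a=x^d+\log^{d/2}x$ is $L^2$-good for $d\ge4$.

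Theorem 1(a) gives convergence for bounded functions, so it suffices to prove the $L^2$ maximal inequality. Take $\phi\ge1_{(-1,0]}$ and $\psi\ge1_{[1,2]}$. By the transference in §2, it is enough to bound $\sup_k|D_kf|$ in $L^2(\mathbb R)$.

Use (4.3) with $p=2$ and $\lambda=1$. By (3.3) and (4.2), its first and last terms contribute $O(K^{-\delta})$ for each $K$. It remains to prove
$$\sum_K\Big\|\sup_{k\sim K}|S_kf|\Big\|_2^2\lesssim\|f\|_2^2.\tag{7.1}$$
No loss of $K^\varepsilon$ is allowed here. Put $H=K^{d/2}$ and $L=H/K\asymp L_k$.

### 7.1. A sixth-moment inequality

Define the *level* $n$ of a fraction by rounding each prime exponent in its denominator up to the set $\{0,1,d,d+1,2d,2d+1,\dots\}$. Let $n_1$ be the product of the primes whose exponent in $n$ is $1$ modulo $d$. Let $n_0$ be the product of the other primes dividing $n$.

We recall the classical evaluation of the sums $G$ for $P_0=x^d$ [Vau, Chapter 4]. For $\ell\nmid db$,
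$$|G(b/\ell)|\le d\ell^{-1/2},\qquad G(b/\ell^i)=\ell^{-1}\ \ (2\le i\le d),\qquad G(b/\ell^i)=\ell^{-1}G(b/\ell^{i-d})\ \ (i>d).$$
For $\ell\mid d$ and $\ell\nmid b$, we have $|G(b/\ell^i)|\lesssim\ell^{-i/d}$. Since $d\ge4$, every $\alpha$ of level $n$ therefore satisfies
$$|G(\alpha)|^2\lesssim n^{-2/d}\prod_{\ell\mid n_1}d^2\ell^{-1/2}\lesssim n^{-2/d}.\tag{7.2}$$

**Lemma 11.** Let $F$ be a trigonometric polynomial on $\mathbb G$, and let $F_n$ be its part of level $n$. Then, with absolute constants,
$$\|F\|_6^2\lesssim\sum_n\Big(\prod_{\ell\mid n_1}C\ell^{1/3}\Big)\sum_{u\mid n_0}C^{\omega(u)}u^{5/4}\,\big\|\mathbb E_{n/u^d}|F_n|^2\big\|_3.$$

*Proof.* Let $b$ be a vector in a Hilbert space $\mathcal H$. Let $g,h$ be bounded $\mathcal H$-valued functions of mean zero on a probability space. We claim that
$$\|b+g+h\|_6^2\le|b|^2+\|h\|_6^2+C\big(\|g\|_\infty^2+\|h\|_2\|h\|_6\big).\tag{7.3}$$
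Put $x=|b|$, $y=\|g\|_\infty$, $w=\|h\|_6$ and $z=(\|h\|_2w)^{1/2}$. Expand $|b+g+h|^6$. The terms linear in $(g,h)$ integrate to zero. Every other term, apart from $x^6$ and $|h|^6$, is $O(x^{6-i-j}y^i|h|^j)$ with $2\le i+j\le6$ and $j\le5$. By the weighted AM–GM inequality, such terms are
$$O\big(x^4y^2+x^4|h|^2+(x+y)|h|^5+y^6\big).$$
We have $\|h\|_2\le z$, and Hölder's inequality gives $\|h\|_5^5\le zw^4$. Thus
$$\|b+g+h\|_6^6\le x^6+w^6+C\big(x^4(y^2+z^2)+(x+y)zw^4+y^6\big).$$
Since $C(x+y)z\le x^2+C'(y^2+z^2)$, the right side is at most $(x^2+w^2+C''(y^2+z^2))^3$. This proves (7.3).

Now allow $F$ to be $\mathcal H$-valued, and fix $\ell$. Let $F^{(i)}$ be the part of $F$ whose denominators contain $\ell$ to a power at most $i$. Put
$$g_j=F^{(dj+1)}-F^{(dj)},\qquad h_j=F^{(dj+d)}-F^{(dj+1)}.$$
Apply (7.3) on each coset of $\ell^{dj}\mathbb Z_\ell$, with the other coordinates fixed. On such a coset, $g_j$ is constant on each of $\ell$ equal parts, so $\|g_j\|_\infty^2\le\ell^{1/3}\|g_j\|_6^2$ there. Split the last product in (7.3) by the AM–GM inequality, and take $L^3(\mathbb G)$ norms. We get
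$$\|F^{(dj+d)}\|_6^2\le\|F^{(dj)}\|_6^2+C\ell^{1/3}\|g_j\|_6^2+(1+\ell^{-5/4})\|h_j\|_6^2+C\ell^{5/4}\|\tilde h_j\|_6^2.$$
Here $\tilde h_j(y)=h_j(y+\cdot)$ takes values in $L^2(\ell^{dj}\mathbb Z_\ell;\mathcal H)$, with normalized measure. It is again a Hilbert-valued trigonometric polynomial, with the same frequencies as $h_j$.

Sum over $j$. Then apply the same procedure to each resulting function with the next prime, and continue through all primes. The final terms are indexed by a level $n$ and by the product $u\mid n_0$ of the primes at which a tilde was chosen. The squared pointwise norm of the corresponding function is $\mathbb E_{n/u^d}|F_n|^2$. Since $\prod_\ell(1+\ell^{-5/4})<\infty$, the lemma follows. ∎

For $R\in2^{\mathbb Z}$, let $\mathcal A(K,R)$ be the set of $\alpha\in\Sigma$ with $0<|\alpha|\le K^{-1/2}$ and level in $[RH,2RH)$.

**Lemma 12.** If $R<1$ and $k\sim K$, then for all complex numbers $z_\alpha$,
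$$\Big\|\sum_{\alpha\in\mathcal A(K,R)}G(\alpha)\sigma_k(\alpha)z_\alpha e(\alpha y)\Big\|_{L^6(\mathbb G)}^2\lesssim K^{-1/3}R^{1/12}\sum_\alpha|z_\alpha|^2.$$

*Proof.* Split dyadically according to the size of $1+L|\alpha|$, and use (4.1). It then suffices to treat $F=\sum G(\alpha)z_\alpha e(\alpha y)$, with $z$ supported on $|\alpha|\le\Theta/L$ for some $\Theta\ge1$, and to prove the bound with an extra factor $\Theta^{2/3}$.

The function $\mathbb E_{n/u^d}|F_n|^2$ has $L^1$ norm $\|F_n\|_2^2$ and at most $1+4\Theta n/(u^dL)$ frequencies. This bounds its supremum. Since $n/L\asymp RK$, Hölder's inequality gives
$$\big\|\mathbb E_{n/u^d}|F_n|^2\big\|_3\lesssim(1+\Theta RKu^{-d})^{2/3}\|F_n\|_2^2.\tag{7.4}$$
We also note that
$$(\Theta RK)^{2/3}(RH)^{-2/d}=\Theta^{2/3}K^{-1/3}R^{2/3-2/d}\le\Theta^{2/3}K^{-1/3}R^{1/6}.\tag{7.5}$$

Suppose first that $R\le K^{-1/100}$. A nonzero fraction of level $n$ has absolute value at least $1/n$, so $F=0$ unless $\Theta RK\gtrsim1$. Apply Lemma 8(b), then (7.4) with $u=1$, then (7.2) and (7.5). The loss $K^\varepsilon$ is absorbed by a factor $R^{1/12}$.

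Suppose next that $R>K^{-1/100}$. Use Lemma 11 and (7.4). Each $u\mid n_0$ satisfies $u\le n^{1/d}\lesssim K^{1/2}$. Hence
$$\sum_{u\mid n_0}C^{\omega(u)}u^{5/4}(1+\Theta RKu^{-d})^{2/3}\lesssim K^{5/8+\varepsilon}+(\Theta RK)^{2/3}\sum_{u\ge1}C^{\omega(u)}u^{-17/12}.$$
This is $O((\Theta RK)^{2/3})$, because $(RK)^{2/3}\ge K^{0.66}$. The factors indexed by $\ell\mid n_1$ in Lemma 11 and in (7.2) combine to $\prod_{\ell\mid n_1}Cd^2\ell^{-1/6}\lesssim1$. Now (7.5) finishes the proof. ∎

### 7.2. Proof of (7.1)

Since $L\ge K$, the fractions with $|\alpha|>K^{-1/2}$ contribute $O(K^{-2})$ to the multiplier $S_k$, and we discard them. Let $S_k^R$ be the part coming from $\mathcal A(K,R)$. Let $f_{K,R}$ be the Fourier restriction of $f$ to the $2^{-K}$-neighbourhood of $\mathcal A(K,R)$.

For fixed $R$, these neighbourhoods are disjoint for distinct large $K$. Indeed, suppose that $\xi$ belongs to those for $K<K'$. Then $K^{-B}/2\le|\xi|\le2(K')^{-1/2}$, so $K'\le K^{O(1)}$. The two fractions near $\xi$ have denominators at most $K^{O(1)}$ and differ by at most $2^{1-K}$, so they coincide. This is impossible, since their levels lie in disjoint intervals.

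Thus $\sum_K\|f_{K,R}\|_2^2\le\|f\|_2^2$. By Minkowski's inequality in $R$, it suffices to show that
$$\Big\|\sup_{k\sim K}|S_k^Rf|\Big\|_2\lesssim\min(R,1/R)^\delta\,\|f_{K,R}\|_2.\tag{7.6}$$
For $R\ge1$, use the square function and (7.2). They give the factor $K^{1/2}(RH)^{-1/d}=R^{-1/d}$.

Let $R<1$. We may assume $R\ge1/(2H)$, since otherwise $\mathcal A(K,R)$ is empty. For $\alpha\in\mathcal A(K,R)$, let $f_\alpha$ be the Fourier restriction of $f$ to $|\xi-\alpha|\le2^{-K}$. Let $f_{\alpha,k}$ be the result of applying the multiplier $\chi(X_k(\xi-\alpha))$ to $f_\alpha$. Put $g=(\sum_\alpha|f_\alpha|^2)^{1/2}$. Then $\|g\|_2=\|f_{K,R}\|_2$, and Minkowski's inequality gives $(\sum_\alpha|f_{\alpha,k}|^2)^{1/2}\lesssim\mathcal Mg$. Define
$$\Phi_k(x,y)=\sum_\alpha G(\alpha)\sigma_k(\alpha)f_{\alpha,k}(x)e(\alpha y),\qquad Y=2^{K/2}.$$
For integers $1\le y\le Y$, Plancherel's theorem gives
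$$\|S_k^Rf(\cdot+y)-\Phi_k(\cdot,y)\|_2\lesssim2^{-K/2}\|g\|_2.$$

Every frequency of $|\Phi_k(x,\cdot)|^6$ has denominator at most $Q^6$. Its average over $y=1,\dots,Y$ therefore differs from its integral over $\mathbb G$ by at most $K^{O(1)}Y^{-1}(\mathcal Mg(x))^6$. By Lemma 12,
$$\frac1Y\sum_{y\le Y}\sup_{k\sim K}|\Phi_k(x,y)|^2\le\Big(\sum_{k\sim K}\frac1Y\sum_{y\le Y}|\Phi_k(x,y)|^6\Big)^{1/3}\lesssim R^{1/12}(\mathcal Mg(x))^2.$$
Integrate in $x$ and use translation invariance. The exponentially small errors are absorbed because $R\ge1/(2H)$. This proves (7.6), and completes the proof of Theorem 2. ∎

## References

[Be] A. Bellow, *Perturbation of a sequence*, Adv. Math. 78 (1989).

[BMS] V. Bergelson, S. Mondal, Y. Son, *Weighted ergodic averages along subpolynomials in Hardy fields and applications*, arXiv:2609.14939.

[Bon] A. Bonami, *Étude des coefficients de Fourier des fonctions de $L^p(G)$*, Ann. Inst. Fourier 20 (1970).

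[BKQW] M. Boshernitzan, G. Kolesnik, A. Quas, M. Wierdl, *Ergodic averaging sequences*, J. Anal. Math. 95 (2005), 63–103. Statements and numbering are as quoted in [BMS].

[BW] M. Boshernitzan, M. Wierdl, *Ergodic theorems along sequences and Hardy fields*, Proc. Natl. Acad. Sci. USA 93 (1996), 8205–8207.

[Bo] J. Bourgain, *Pointwise ergodic theorems for arithmetic sets*, Publ. Math. IHÉS 69 (1989), 5–45.

[Ca] A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Natl. Acad. Sci. USA 59 (1968).

[DMW] L. Daskalakis, M. Mirek, M. Wierdl, *Pointwise ergodic theorems along sequences of intermediate growth*, arXiv:2609.13626.

[IW] A. Ionescu, S. Wainger, *$L^p$ boundedness of discrete singular Radon transforms*, J. Amer. Math. Soc. 19 (2006).

[KMPWW] D. Kosz, M. Mirek, S. Peluse, R. Wan, J. Wright, *The multilinear circle method and a question of Bergelson*, arXiv:2411.09478.

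[KMSZ] D. Kosz, M. Mirek, W. Słomian, J. Zhang, *Remarks on the Ionescu–Wainger multiplier theorem*, arXiv:2606.12663.

[KMT] B. Krause, M. Mirek, T. Tao, *Pointwise ergodic theorems for non-conventional bilinear polynomial averages*, Ann. of Math. 195 (2022).

[Ma] K. Mahler, *On the approximation of $\pi$*, Indag. Math. 15 (1953).

[NSW] A. Nagel, E. M. Stein, S. Wainger, *Differentiation in lacunary directions*, Proc. Natl. Acad. Sci. USA 75 (1978).

[Re] K. Reinhold-Larsson, *Discrepancy of behavior of perturbed sequences in $L^p$ spaces*, Proc. Amer. Math. Soc. 120 (1994).

[RW] J. Rosenblatt, M. Wierdl, *Pointwise ergodic theorems via harmonic analysis*, in *Ergodic Theory and its Connections with Harmonic Analysis*, Cambridge Univ. Press, 1995, 3–151.

[Sa] S. Sawyer, *Maximal inequalities of weak type*, Ann. of Math. 84 (1966), 157–174.

[T1] T. Tao, *Higher Order Fourier Analysis*, Amer. Math. Soc., 2012.

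[T2] T. Tao, *The Ionescu–Wainger multiplier theorem and the adeles*, Mathematika 67 (2021).

[Vaa] J. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985).

[Vau] R. C. Vaughan, *The Hardy–Littlewood Method*, 2nd ed., Cambridge Univ. Press, 1997.
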